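# ω-Erdős cardinals, absolutely indecomposable modules, and weakly remarkable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every abelian group of cardinality at least the first ω-Erdős cardinal κ(ω) becomes an infinite direct sum of nonzero subgroups when it is made countable by forcing. Together with a construction of Göbel and Shelah, this solves the problem of absolutely indecomposable abelian groups: they exist in an infinite cardinality λ if and only if λ < κ(ω). The theorem holds for modules over arbitrary rings, and it gives an algebraic statement equivalent to the existence of a proper class of ω-Erdős cardinals. We also answer a question of Wilson negatively: a weakly remarkable cardinal that is not Σ₂-reflecting does not imply the existence of an ω-Erdős cardinal.

## 1. Introduction

Let κ(ω) be the least cardinal λ with $\lambda\to(\omega)^{<\omega}_2$. It is the first ω-Erdős cardinal. If it does not exist, we regard "λ < κ(ω)" as true for all λ. A map between sets of $V$ is *generic* if it exists in a forcing extension.

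Extending an argument of Gitman and Schindler [7], Wilson [18] used ω-Erdős cardinals to produce generic elementary self-embeddings of arbitrarily large structures. We settle two questions about this phenomenon. Can the embeddings be turned into idempotents and automorphisms? And do generic embeddings of the sets $V_\lambda$ give back an ω-Erdős cardinal?

### Absolute indecomposability

A nonzero module is *absolutely indecomposable* if it is directly indecomposable in every forcing extension. Shelah [15] constructed indecomposable abelian groups in every infinite cardinality, using stationary sets. Nadel [13] raised the issue of making such constructions absolute. The best previous results are the following.

- Eklof and Shelah [5] showed that groups of size at least κ(ω) acquire non-scalar endomorphisms in some forcing extension. Herden and Shelah [10] obtained $2^{\aleph_0}$ injective endomorphisms.
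- Göbel and Shelah [8, §5] constructed, for every infinite λ < κ(ω), a torsion-free abelian group of size λ whose endomorphism ring is ℤ in every forcing extension.
- Paolini and Shelah [14] constructed absolutely Hopfian groups in all infinite cardinalities.

Absolutely indecomposable groups of arbitrary size were claimed in [5], but the proof was withdrawn; see [8] and the preprint [16], which makes a further attempt at a construction. Göbel and Shelah [8, §1] note that a converse to their theorem would require producing nontrivial idempotents, and they record Shelah's guess that this might be possible. Paolini and Shelah [14, §1] later describe the existence of absolutely indecomposable groups in every cardinality as still open, and as "probably the most important problem in this area".

**Theorem A.** *Let η be ω-Erdős. Let $M$ be a module over a ring $R$, and let $X\subseteq M$, where $|R|,|X|<\eta\le |M|$. In every forcing extension in which $R$ and $M$ are countable:*

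1. *$M=\bigoplus_{k<\omega}M_k$ for nonzero submodules $M_k$, with $X\subseteq M_0$;*
2. *$M$ has $2^{\aleph_0}$ automorphisms that fix $X$ pointwise.*

Additivity is essential. A well-order, of any size, has no nontrivial automorphism or idempotent endomorphism in any extension.

**Corollary B.** *For an infinite cardinal λ, the following are equivalent.*

1. *λ < κ(ω).*
2. *There is an absolutely indecomposable abelian group of size λ.*
3. *Some abelian group of size λ is not an infinite direct sum of nonzero subgroups in any forcing extension.*
4. *Some abelian group of size λ has only the automorphisms $\pm1$ in every forcing extension.*

**Corollary C.** *For infinite cardinals λ and μ, the relation $\lambda\to(\omega)^{<\omega}_\mu$ holds if and only if no ring of size at most μ has an absolutely indecomposable module of size λ. There is a proper class of ω-Erdős cardinals if and only if, over each ring, the absolutely indecomposable modules have bounded cardinality.*

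### Wilson's question

A cardinal κ is *weakly remarkable* if for every λ > κ there are $\bar\lambda$ and a generic elementary $j:V_{\bar\lambda}\to V_\lambda$ with $j(\operatorname{crit}j)=\kappa$. It is *Σ₂-reflecting* if it is inaccessible and $V_\kappa\prec_{\Sigma_2}V$. The *generic Vopěnka scheme* gVP [2] says that every proper class of structures of one type, definable with parameters, has two distinct members with a generic elementary embedding between them. "Ord is not Δ₂-Mahlo" means that some Δ₂-definable club class contains no regular cardinal.

Wilson [18] proved two equiconsistencies:

- a weakly remarkable cardinal that is not Σ₂-reflecting is equiconsistent with an ω-Erdős cardinal;
- gVP + "Ord is not Δ₂-Mahlo" is equiconsistent with a proper class of ω-Erdős cardinals.

His lower bounds produce ω-Erdős cardinals in $L$. He asked [18, Question 1.7] whether the first hypothesis gives one in $V$. A related positive result in class theory is due to Dimopoulos, Gitman and Nielsen [4]: the class form of gVP, together with the failure of "Ord is Mahlo", gives a virtually Berkeley cardinal. We show that in ZFC neither of Wilson's hypotheses gives an ω-Erdős cardinal.

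**Theorem D.** *Assume that $V=L$, that the class $E$ of ω-Erdős cardinals is nonempty, and that $E$ has no inaccessible limit point. There is a set or class forcing extension satisfying ZFC in which:*

1. *there is no ω-Erdős cardinal;*
2. *every member of $E$ is a limit of weakly remarkable cardinals that are not Σ₂-reflecting;*
3. *if $E$ is a proper class, then gVP holds and Ord is not Δ₂-Mahlo.*

The hypothesis is consistent relative to one ω-Erdős cardinal, or to a proper class of them in case (3). To see this, pass to $L$ and cut the universe at the least inaccessible limit of ω-Erdős cardinals, if there is one. By Wilson's lower bounds these assumptions are optimal.

The main new ingredient of Theorem A is a purely algebraic splitting theorem, proved in §3 without any set theory.

## 2. Preliminaries

We work in ZFC. Rings have a unit, and modules are unital left modules. ZFC⁻ is ZFC without Power Set, formulated with Collection and the well-ordering principle.

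Following Baumgartner [3], an uncountable cardinal η is *ω-Erdős* if for every club $D\subseteq\eta$, every regressive $F:[D]^{<\omega}\to\eta$ has a homogeneous set of order type ω. Here regressive means $F(u)<\min u$, and $I$ is homogeneous if $F$ is constant on each $[I]^n$. We use the following standard facts (see [18, §1] and [17]).

- An ω-Erdős cardinal η is inaccessible and satisfies $\eta\to(\omega)^{<\omega}_\mu$ for all μ < η.
- For μ ≥ 2, the least λ with $\lambda\to(\omega)^{<\omega}_\mu$, if it exists, is ω-Erdős and greater than μ.
- The existence of an infinite homogeneous set for a given colouring is absolute, since it amounts to the ill-foundedness of a tree. Hence ω-Erdős cardinals are ω-Erdős in $L$.

Let $\mathrm{Inc}$ be the monoid of strictly increasing maps from $\{1,2,\dots\}$ to itself. For $n\ge0$, define $s_n\in\mathrm{Inc}$ by
$$s_n(k)=k\quad(k\le n),\qquad s_n(k)=k+1\quad(k>n).$$

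The next lemma is the standard construction of good indiscernibles.

**Lemma 2.1.** *Let η be ω-Erdős, let $D\subseteq\eta$ be club, let θ > η be regular, and let $z\in H_\theta$. There are inaccessible cardinals $\kappa_1<\kappa_2<\cdots$ in $D$, a countable $N\prec H_\theta$ containing $z$ and all $\kappa_n$, and an action $f\mapsto\hat f$ of $\mathrm{Inc}$ on $N$ by elementary embeddings, such that:*

- *(a) $\hat f(z)=z$ and $\hat f(\kappa_n)=\kappa_{f(n)}$;*
- *(b) for each $x\in N$ there is $r$ such that $\hat f(x)$ depends only on $f(1),\dots,f(r)$;*
- *(c) each $\hat f$ fixes $N\cap\kappa_1$ pointwise.*

*Proof.* Shrink $D$ so that it consists of uncountable strong limit cardinals. Let $\mathfrak H=(H_\theta,\in,\lhd,z)$, where $\lhd$ is a well-order. Code the pairs $(\varphi,\bar\xi)$, consisting of a formula and a finite tuple from η, by nonzero ordinals. Do this so that tuples from any $\gamma\in D$ receive codes below γ.

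Suppose $u\in[D]^{2n}$ has lower half $a$ and upper half $b$. Let $F(u)$ be the least code of a pair with $\bar\xi$ below $\min u$ such that $\varphi(\bar\xi,a)$ and $\varphi(\bar\xi,b)$ have different truth values in $\mathfrak H$. Put $F(u)=0$ if there is no such pair or if $|u|$ is odd. Let $I=\{\kappa_1<\kappa_2<\cdots\}$ be homogeneous for $F$.

If the value of $F$ on $[I]^{2n}$ were nonzero, three successive $n$-tuples would give pairwise different truth values to one formula. So the value is zero. Comparing any two increasing $n$-tuples from $I$ with a third one above both, we see that they have the same type over $\kappa_1$.

Let $N$ be the Skolem hull of $I$ in $\mathfrak H$, and for Skolem terms $t$ put
$$\hat f\bigl(t(\kappa_1,\dots,\kappa_r)\bigr)=t(\kappa_{f(1)},\dots,\kappa_{f(r)}).$$
Indiscernibility over $\kappa_1$ makes this a well-defined action by elementary embeddings satisfying (a)–(c).

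It remains to see that $\kappa_1$, and hence each $\kappa_n$, is regular. Otherwise $N$ contains a cofinal map $h:\xi\to\kappa_1$ with $\xi<\kappa_1$. By (c), $\hat s_0(h)$ has domain ξ and agrees with $h$ on $N\cap\xi$. Since $N\prec H_\theta$, the two maps are equal. But $\hat s_0(h)$ is cofinal in $\kappa_2$, a contradiction. ∎

Let Φ be an isomorphism-invariant $\Sigma^1_1$ property of countable structures in a finite language. Say that Φ *holds generically* of a structure $\mathfrak A$ if $\mathrm{Col}(\omega,\mathfrak A)$ forces $\Phi(\mathfrak A)$. We will transfer such properties from countable hulls to $V$, as in [7] and [18, Lemma 2.5].

**Lemma 2.2.**

- *(a) If $P$ is a countable transitive model of ZFC⁻, $\mathfrak A\in P$, and $\Phi(\mathfrak A)$ is true, then $P$ satisfies that Φ holds generically of $\mathfrak A$.*
- *(b) "Φ holds generically of $\mathfrak A$" is upward absolute between transitive models of ZFC⁻.*
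- *(c) If Φ holds generically of $\mathfrak A$, then $\Phi(\mathfrak A)$ holds in every forcing extension in which $\mathfrak A$ is countable.*

*Proof.* All three parts follow from Mostowski's $\Sigma^1_1$ absoluteness theorem. For (a), every condition lies in a $P$-generic filter $g\in V$, and $P[g]\models\Phi(\mathfrak A)$. For (b), a collapse generic over the larger model is generic over the smaller one. For (c), force with the collapse over the given extension, and apply absoluteness downward. ∎

## 3. The splitting theorem

Suppose $\mathrm{Inc}$ acts on an $R$-module $A$ by $R$-linear maps. For $r\ge0$ put
$$A_r=\{x\in A: fx=gx\text{ whenever }f,g\in\mathrm{Inc}\text{ agree on }\{1,\dots,r\}\}.$$
These submodules increase with $r$, and $A_0$ is the set of fixed points. Following the terminology of [9], the action is *smooth* if $A=\bigcup_rA_r$. Note that $s_n$ is the identity on $A_r$ for $n\ge r$.

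**Theorem 3.1.** *Suppose $\mathrm{Inc}$ acts smoothly and $R$-linearly on $A$, and that there are pairwise distinct $x_1,x_2,\ldots\in A$ with $fx_n=x_{f(n)}$ for all $f$ and $n$. Then:*

1. *$A=\bigoplus_{k<\omega}B_k$ for nonzero submodules $B_k$, with $A_0\subseteq B_0$;*
2. *for each $r$, some non-identity automorphism of the $R$-module $A$ fixes $A_r$ pointwise.*

The summands are not required to be $\mathrm{Inc}$-invariant.

**The case of two summands.** This case already rules out indecomposability, and it has a short direct proof. Consider the pointwise finite sum
$$e=(s_1-s_0)+(s_3-s_2)+(s_5-s_4)+\cdots .$$
Put $d_n=\sum_{i<n}(-1)^is_i$. The cosimplicial identities $s_js_i=s_is_{j-1}$ for $i<j$ give $d_{n+1}d_n=0$. If $x\in A_n$ with $n$ even, then $y=ex=-d_nx$ lies in $A_{n+1}$, and
$$ey=-d_{n+2}y=-d_{n+1}y+s_{n+1}y=y.$$
Thus $e^2=e$. Also $ex_1=x_1-x_2\ne0$ and $ex_2=0$. Finally $x_2\neq0$, because $s_0$ moves it. So $e\ne0,1$.

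The general proof replaces the period 2 by arbitrary periods.

*Proof of Theorem 3.1.*

**Step 1: a ring of operations.** Let $F_r$ be the free abelian group on the increasing $r$-tuples $a=(a_1,\dots,a_r)$ of positive integers, and let $F=\bigoplus_{r\ge0}F_r$. We set $a_0=0$ and $\max a=a_r$, also when $r=0$. The monoid $\mathrm{Inc}$ acts on tuples coordinatewise.

For $x\in A_r$, define an additive map $\mathrm{ev}_x:F_r\to A$ by $\mathrm{ev}_x(a)=fx$, where $f$ is any element of $\mathrm{Inc}$ with $f(i)=a_i$ for $1\le i\le r$. This map is well defined and $\mathrm{Inc}$-equivariant, and it sends $(1,\dots,r)$ to $x$.

An *operation* is an additive endomorphism of $F\oplus A$ that agrees, on each finite subset, with some integer linear combination of elements of $\mathrm{Inc}$. The operations form a ring, which is closed under limits of sequences that are eventually constant at each point. Every operation preserves $A$ and each $F_r$, is $R$-linear on $A$, and commutes with every $\mathrm{ev}_x$. Indeed, each instance of these assertions involves only finitely many elements.

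**Step 2: triangular operations.** The *gaps* of a tuple $a$ are the numbers $g_i(a)=a_i-a_{i-1}$ for $1\le i\le r$. For $q\ge1$, write $a\le_qb$ if $a$ and $b$ have the same length and
$$g_i(a)\le g_i(b)\le q\lceil g_i(a)/q\rceil\quad\text{for all }i.$$
Thus a gap may grow, but not past a multiple of $q$. This is a partial order in which only finitely many tuples lie above any given tuple. If $q$ divides $q'$, then $a\le_qb$ implies $a\le_{q'}b$.

Call an operation φ *triangular with symbol* $\alpha:\omega\to\mathbb Z$ if there is $q$ such that
$$\phi(a)\in\alpha(\max a)\,a+\operatorname{span}_{\mathbb Z}\{b:b>_qa\}\quad\text{for all tuples }a.$$
Passing to a common multiple of the values of $q$, we see that the triangular operations form a subring. Symbols add and multiply pointwise. We need two observations.

**(i)** *A triangular operation with symbol $0$ is locally nilpotent on $F\oplus A$.*

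On $F$, this holds because only finitely many tuples lie above a given one. It passes to $A$ through the maps $\mathrm{ev}_x$.

**(ii)** *If φ is triangular with symbol α, and $\alpha(n)=1$ for some $n\ge1$, then $\phi x_n\ne0$.*

Applying $\mathrm{ev}_{x_1}$ gives a finite sum $\phi x_n=x_n+\sum_{m>n}c_mx_m$ with $c_m\in\mathbb Z$. The map $s_n-s_{n-1}$ kills $x_m$ for $m>n$. So it sends $\phi x_n$ to $x_n-x_{n+1}\ne0$.

**Step 3: every periodic function is a symbol.** Let $\alpha:\omega\to\mathbb Z$ have period $q$. Define
$$T_\alpha=\alpha(0)s_0+\sum_{n\ge1}\alpha(n)(s_n-s_{n-1}).$$
The terms with $n>r$ vanish on $A_r$ and on tuples with maximum at most $r$. Hence $T_\alpha$ is an operation, and
$$\alpha(0)=\dots=\alpha(r)=0\ \Longrightarrow\ T_\alpha A_r=0. \tag{3.1}$$

For an $r$-tuple $a$, let $a^{(i)}$ be the tuple obtained by increasing the $i$-th gap by one and keeping the other gaps. Then $s_na=a^{(i)}$ for $a_{i-1}\le n<a_i$, and $s_na=a$ for $n\ge a_r$. Therefore
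$$T_\alpha a=\alpha(a_r)\,a+\sum_{i=1}^r\bigl(\alpha(a_{i-1})-\alpha(a_i)\bigr)\,a^{(i)}. \tag{3.2}$$
If $q$ divides $g_i(a)$, the coefficient of $a^{(i)}$ is zero by periodicity. Otherwise $a^{(i)}>_qa$. So $T_\alpha$ is triangular with symbol α.

**Step 4: lifting idempotents.** Let φ be triangular with a $\{0,1\}$-valued symbol α. By (i), $\phi-\phi^2$ is locally nilpotent. We use the classical lifting polynomials
$$p_k(t)=1-(1-t^k)^k\qquad(k\ge1).$$
In $\mathbb Z[t]$, the polynomial $t^k$ divides $p_k$, and $(1-t)^k$ divides $1-p_k$. Consequently $(t-t^2)^k$ divides $p_k^2-p_k$, and it divides $p_l-p_k$ for all $l\ge k$.

It follows that the sequence $p_k(\phi)$ is eventually constant at each point, and that its limit $\phi^\infty$ is an idempotent operation. Every $p_k(\phi)$ is triangular with symbol α and with the same $q$ as φ, so $\phi^\infty$ is too. Since $p_k$ has no constant term, we also have:

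- if $\phi x=0$, then $\phi^\infty x=0$;
- if $e\phi=\phi e=\phi$ for an operation $e$, then $e\phi^\infty=\phi^\infty e=\phi^\infty$.

**Step 5: the decomposition.** Let $\alpha_q$ be the indicator function of $\{n:n\equiv-1\pmod q\}$. We construct positive integers $q_k$ and triangular idempotents $e_k$ with symbol $\alpha_{q_k}$. Start with $q_0=1$ and $e_0=1$.

Given $e_k$, choose $m$ bounding the entries of all tuples that occur in $e_k((1,\dots,k))$. Applying the maps $\mathrm{ev}_x$ shows that $e_kA_k\subseteq A_m$. Choose a proper multiple $q_{k+1}$ of $q_k$ with $q_{k+1}>m+1$, and put
$$e_{k+1}=\bigl(e_k\,T_{\alpha_{q_{k+1}}}\,e_k\bigr)^\infty .$$
The operation in parentheses has symbol $\alpha_{q_{k+1}}$, and it kills $A_k$ by (3.1). Step 4 therefore gives
$$e_ke_{k+1}=e_{k+1}e_k=e_{k+1},\qquad e_{k+1}A_k=0.$$

The operations $\pi_k=e_k-e_{k+1}$ are pairwise orthogonal idempotents, and $x=\sum_{k\le r}\pi_kx$ for $x\in A_r$. Hence $A=\bigoplus_k\pi_kA$ and $A_0\subseteq\pi_0A$. The symbol of $\pi_k$ takes the value 1 infinitely often, so $\pi_kA\ne0$ by (ii). This proves (1).

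**Step 6: automorphisms.** Given $r$, put $n=r+1$. Let α and β be the indicator functions of the residue classes of $n$ and $n+1$ modulo $n+2$. The operation $\nu=T_\beta T_\alpha$ has symbol 0, so it is locally nilpotent. It kills $A_r$ by (3.1). By (3.2),
$$\nu x_n=T_\beta(x_n-x_{n+1})=x_{n+2}-x_{n+1}\ne0.$$
Thus $1+\nu$ is a non-identity automorphism of $A$ fixing $A_r$. Its inverse is the pointwise finite sum $\sum_k(-\nu)^k$. ∎

## 4. Proofs of Theorem A and its corollaries

*Proof of Theorem A.* Regard $(R,M,X)$ as a two-sorted structure in a finite language. Let Φ be the conjunction of conclusion (1) with the following statement:

> For every finite $S\subseteq M$, some non-identity $R$-automorphism of $M$ fixes $X\cup S$ pointwise.

For countable structures, Φ is a $\Sigma^1_1$ property.

Fix an injection $u:\eta\to M$ and a surjection $v:\mu\to R\cup X$ with μ < η. Apply Lemma 2.1 with θ large, $z=(R,M,X,u,v)$, and $D$ the interval $(\mu,\eta)$.

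Every element of $(R\cup X)\cap N$ is $v(\xi)$ for some $\xi\in N\cap\mu$, so it is fixed by every $\hat f$. Thus $\mathrm{Inc}$ acts smoothly and linearly on the $(R\cap N)$-module $A=M\cap N$, and $X\cap N\subseteq A_0$. The elements $x_n=u(\kappa_n)$ are pairwise distinct and satisfy $\hat f(x_n)=x_{f(n)}$. By Theorem 3.1, Φ holds of $(R\cap N,M\cap N,X\cap N)$.

Let $\bar N$ be the transitive collapse of $N$. The image of $(R,M,X)$ in $\bar N$ is isomorphic to $(R\cap N,M\cap N,X\cap N)$. By Lemma 2.2(a), $\bar N$ satisfies that Φ holds generically of this image. By elementarity, $H_\theta$ satisfies that Φ holds generically of $(R,M,X)$. By Lemma 2.2(b) and (c), Φ holds of $(R,M,X)$ in every forcing extension in which $R$ and $M$ are countable.

This gives (1). In such an extension, the automorphisms fixing $X$ pointwise form a closed subgroup of the Polish group $\mathrm{Sym}(M)$. By Φ this subgroup is not discrete. It is therefore perfect and has size $2^{\aleph_0}$. This gives (2). ∎

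*Proof of Corollary B.* The Göbel–Shelah theorem quoted in §1 gives (1)⇒(2) and (1)⇒(4). Trivially (2)⇒(3). If λ ≥ κ(ω), then Theorem A with $R=\mathbb Z$ refutes both (3) and (4). ∎

For Corollary C we need an existence theorem over larger rings. Its proof combines an argument of Silver [17] with a variant of the support argument of [8].

**Proposition 4.1.** *Let λ and μ be infinite cardinals with $\lambda\not\to(\omega)^{<\omega}_\mu$. There are a ring $R$ of size at most μ and an $R$-module $W$ of size λ such that $\mathrm{End}_R(W)=\mathbb Q$ in every forcing extension.*

*Proof.* Fix $c:[\lambda]^{<\omega}\to\mu$ with no infinite homogeneous set. It has none in any forcing extension. Let $\mathfrak A$ be the expansion of $(\lambda,<)$ by a predicate, for each $n$ and each colour, for the increasing $n$-tuples of that colour.

We claim that every generic elementary $j:\mathfrak A\to\mathfrak A$ is the identity. Otherwise let $\gamma_0$ be the least ordinal moved, and let $\gamma_k=j^k(\gamma_0)$. This sequence is strictly increasing. If $a$ is an increasing tuple with entries at least $\gamma_0$, then $c(u^\frown a)=c(u^\frown ja)$ for all increasing $u$ below $\gamma_0$. This fact is expressed by a set of first-order formulas about $(\gamma_0,a,ja)$. Applying $j^k$ gives
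$$c(u^\frown j^ka)=c(u^\frown j^{k+1}a)\quad\text{for all increasing }u\text{ below }\gamma_k.$$
So the colour of $(\gamma_{i_1},\dots,\gamma_{i_n})$ is unchanged when we add 1 to all indices in a final segment. Every increasing tuple of indices is reached from $(0,\dots,n-1)$ by such moves. Hence $\{\gamma_k:k<\omega\}$ is homogeneous, a contradiction.

Let $W$ be the ℚ-vector space with basis $\lambda^{<\omega}$. Let π be the linear map that deletes the last entry of a nonempty tuple and kills the empty tuple. For each formula $\varphi(v_1,\dots,v_n)$, let $\rho_\varphi$ be the coordinate projection onto the span of the $n$-tuples satisfying φ in $\mathfrak A$. Let $R$ be the ℚ-algebra generated by these maps. Then $|R|\le\mu$ and $|W|=\lambda$.

Let $h$ be an $R$-endomorphism of $W$ in a forcing extension. Suppose the tuple $b$ occurs with nonzero coefficient in $h(a)$. Since $h$ commutes with each $\rho_\varphi$, the tuples $a$ and $b$ have the same length and the same type. For any ξ < λ we have $\pi h(a^\frown\xi)=h(a)$, so some tuple $b^\frown\zeta$ occurs in $h(a^\frown\xi)$.

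In a further extension in which λ is countable, iterate this step along an enumeration of λ. The result is an elementary $j:\mathfrak A\to\mathfrak A$ with $ja=b$. By the claim, $b=a$. Thus $h(a)=d_aa$ for some $d_a\in\mathbb Q$. Commutation with π gives $d_{a^\frown\xi}=d_a$, so $h$ is a scalar. ∎

*Proof of Corollary C.* If $\lambda\to(\omega)^{<\omega}_\mu$, there is an ω-Erdős cardinal η with μ < η ≤ λ, and Theorem A applies. Otherwise Proposition 4.1 applies. This proves the first assertion.

If there is a proper class of ω-Erdős cardinals, Theorem A bounds the absolutely indecomposable modules over each ring. Otherwise, fix an infinite μ with no ω-Erdős cardinal above it. Proposition 4.1 then applies to every infinite λ. All the rings it produces are quotients of the free ring on μ generators. That one ring therefore has absolutely indecomposable modules of every infinite size. ∎

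We record two consequences whose statements do not mention forcing. The second needs no large cardinals.

**Corollary 4.2.**

- *(a) Under the hypotheses of Theorem A, two distinct elements of $M$ have the same $L_{\infty\omega}$-type over $X$.*
- *(b) Let $R$ be countable, and let ψ be an $L_{\omega_1\omega}$-sentence whose models are $R$-modules with arbitrary additional structure. If ψ has a model of size at least $\beth_{\omega_1}$, then in every infinite cardinality it has a model whose underlying module is an infinite direct sum of nonzero submodules.*

*Proof.* For (a), take an element moved by a generic automorphism over $X$, together with its image. Satisfaction of $L_{\infty\omega}$-formulas is absolute.

For (b), Morley's theorem (see [12]) provides Ehrenfeucht–Mostowski models of ψ, in a countable Skolem expansion, generated by distinct indiscernibles of any prescribed infinite order type. Use the order type λ + ω. Let $\mathrm{Inc}$ act on the last ω indiscernibles and fix the others, and apply Theorem 3.1. ∎

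## 5. Generic embeddings without ω-Erdős cardinals

We destroy each ω-Erdős cardinal by adding a club that avoids the inaccessible cardinals. Gitman and Hamkins [6] used a class version of this forcing. Our embeddings will not preserve the generic club. Instead they will delete one bounded block from it, which leaves the generic extension unchanged. This is analogous to shifting a Prikry sequence, as in the construction of exacting cardinals in [1].

We use the standard fact that an elementary self-embedding of a transitive model of ZFC⁻, or of a $V_\lambda$, fixes all sets of rank below its critical point.

For μ < η with η inaccessible, let $\mathbb C(\mu,\eta)$ be the poset of closed bounded subsets of the interval $(\mu,\eta)$ that contain no inaccessible cardinal, ordered by end extension. It has size η and adds a club in η.

A descending sequence of length at most ρ has a lower bound provided that one of its conditions contains an ordinal above ρ. Indeed, a new supremum is greater than ρ and has cofinality at most ρ, so it may be added. In particular $\mathbb C(\mu,\eta)$ is ${\le}\mu$-closed.

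**Lemma 5.1.** *Let η be ω-Erdős and let $\mathbb C=\mathbb C(\mu,\eta)$ with μ < η. Let $\mathbb S\in V_\eta$ be a poset, and let $\mathbb T$ be a ${\le}\eta$-closed poset. For all α < η < λ, the product $\mathbb S\times\mathbb C\times\mathbb T$ forces that there is a generic elementary $j:V_\lambda\to V_\lambda$ with $\alpha<\operatorname{crit}j<\eta$. Here $V_\lambda$ is computed in the extension.*

*Proof.* Let Φ say of $(V_\lambda,\in,\alpha,\eta)$ that it has an elementary self-embedding that fixes every member of α and moves some member of η. Suppose toward a contradiction that a condition $(p_0,p,p_1)$ forces that Φ does not hold generically.

Choose a regular θ so large that $H_\theta$ contains the product and its power set, and that its generic extensions contain the new $V_\lambda$. By Lemma 2.2(b), the same condition forces over $H_\theta$ that $V_\lambda$ exists and that Φ does not hold generically. Put
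$$w=(\alpha,\eta,\lambda,\mathbb S,\mathbb C,\mathbb T,p_0,p,p_1).$$

**Step 1: preparation.** Choose $Y\prec H_\theta$ of size η, closed under sequences of length less than η, with $V_\eta\cup\{w\}\subseteq Y$. Build a descending η-sequence in $\mathbb T\cap Y$, starting with $p_1$, that meets every dense subset of $\mathbb T$ belonging to $Y$. This is possible because each proper initial segment belongs to $Y$, and so has a lower bound in $Y$. Let $K$ be the filter on $\mathbb T\cap Y$ generated by the sequence.

Choose an increasing chain $\langle Y_\gamma:\gamma<\eta\rangle$ of elementary substructures of $(Y,\in,K)$ such that $|Y_\gamma|<\eta$ and $V_\gamma\cup\{w\}\subseteq Y_\gamma$.

For each γ < η, there is a nonempty $b_\gamma\in\mathbb C$ with $\min b_\gamma>\gamma$ such that
$$c\cup b_\gamma\in O\quad\text{whenever }c\in\mathbb C,\ c\subseteq\gamma,\text{ and }O\in Y_\gamma\text{ is dense open in }\mathbb C. \tag{5.1}$$
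To construct it, list the relevant pairs $(c,O)$ in some length ρ < η. Begin with $b=\{\max(\mu,\gamma,\rho)+1\}$. At the step for $(c,O)$, extend $c\cup b$ to some $d\in O$, and replace $b$ by $d\setminus\gamma$. At limit steps, use the closure property noted above.

**Step 2: a countable model with a shift.** Apply Lemma 2.1 to
$$z=\bigl(w,K,\langle Y_\gamma\rangle_{\gamma<\eta},\langle b_\gamma\rangle_{\gamma<\eta}\bigr)$$
and to the club of limit ordinals γ > α such that $\mathbb S,p\in V_\gamma$ and $b_\beta\in V_\gamma$ for all β < γ. Let $j=\hat s_0$, so that $j(\kappa_n)=\kappa_{n+1}$. Put
$$Z=N\cap\bigcup_nY_{\kappa_n}.$$

Since $Y_{\kappa_n}$ and $K$ belong to $N$, the Tarski–Vaught test shows that $N\cap Y_{\kappa_n}$ is elementary in $(Y_{\kappa_n},\in,K\cap Y_{\kappa_n})$. Hence
$$(Z,\in,K\cap Z)\prec(Y,\in,K).$$
In particular $Z\prec H_\theta$, and $K\cap Z$ is a filter on $\mathbb T\cap Z$ meeting every dense subset of $\mathbb T$ that belongs to $Z$.

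The map $j$ sends $N\cap Y_{\kappa_n}$ into $N\cap Y_{\kappa_{n+1}}$. It therefore restricts to an elementary map $Z\to Z$. This map fixes $w$ and sends $K\cap Z$ into itself. Moreover, $\kappa_n$ and $b_{\kappa_n}$ belong to $N\cap V_{\kappa_{n+1}}\subseteq Z$, and $j(b_{\kappa_n})=b_{\kappa_{n+1}}$.

**Step 3: two generic clubs.** Define conditions in $\mathbb C\cap Z$ by
$$c_n=p\cup b_{\kappa_1}\cup\dots\cup b_{\kappa_n},\qquad c'_n=j(c_n)=p\cup b_{\kappa_2}\cup\dots\cup b_{\kappa_{n+1}}.$$
Let $G$ and $G'$ be the filters on $\mathbb C\cap Z$ generated by these two descending sequences. Then $j[G]\subseteq G'$.

Any dense open $O\subseteq\mathbb C$ in $Z$ belongs to some $Y_{\kappa_n}$, and hence also to $Y_{\kappa_{n+1}}$. By (5.1), $O$ contains both $c_n$ and $c'_n$. So both filters are generic over $Z$.

**Step 4: lifting.** Pass to the transitive collapse $\bar Z$, and use bars for the collapsed objects and filters. In $\bar Z$, the poset $\bar{\mathbb T}$ is ${\le}\bar\eta$-closed, so it adds no subsets of $\bar{\mathbb C}$. Thus $\bar G$ and $\bar G'$ are both generic over $\bar Z[\bar K]$.

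Each of these two filters is recoverable from its union. The two unions differ exactly by the collapse of $b_{\kappa_1}$, which belongs to $\bar Z$. Therefore
$$\bar Z[\bar K][\bar G]=\bar Z[\bar K][\bar G'].$$
Choose $g\subseteq\bar{\mathbb S}$ generic over this countable model, with $\bar p_0\in g$. The product filters $H=g\times\bar G\times\bar K$ and $H'=g\times\bar G'\times\bar K$ are then $\bar Z$-generic, and they give the same extension $P$.

The embedding $\bar j:\bar Z\to\bar Z$ has critical point $\bar\kappa_1$, so it fixes $\bar{\mathbb S}$ pointwise. Hence $\bar j[H]\subseteq H'$. By the usual lifting criterion, the formula
$$j^*(\tau^H)=\bar j(\tau)^{H'}$$
defines an elementary embedding $j^*:P\to P$ extending $\bar j$. It fixes $\bar\alpha$, $\bar\eta$ and $\bar\lambda$, and its critical point lies strictly between $\bar\alpha$ and $\bar\eta$.

The restriction of $j^*$ to $V_{\bar\lambda}^P$ witnesses Φ for $(V_{\bar\lambda}^P,\in,\bar\alpha,\bar\eta)$. By Lemma 2.2(a), $P$ satisfies that Φ holds generically of this structure. This contradicts $(\bar p_0,\bar p,\bar p_1)\in H$. ∎

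*Proof of Theorem D.* For $\eta\in E$, let $\mu_\eta=\sup(E\cap\eta)$. By hypothesis $\mu_\eta<\eta$. Let $\mathbb P$ be the product, with arbitrary set-sized supports, of the posets $\mathbb C(\mu_\eta,\eta)$ for $\eta\in E$. For each $\eta\in E$ it factors as
$$\mathbb P_{<\eta}\times\mathbb C(\mu_\eta,\eta)\times\mathbb P_{>\eta}.$$
Here $\mathbb P_{<\eta}\in V_\eta$, the first two factors together have size η, and the last factor is ${\le}\eta$-closed.

Let $G$ be $\mathbb P$-generic over $L$. If $E$ is a proper class, Easton's argument [11, Chapter 15] applies to these factorizations. It shows that $L[G]\models\mathrm{ZFC}$, and every set in $L[G]$ lies in the extension by a set-sized initial segment of $\mathbb P$.

So, whether or not $E$ is a set, each $V_\lambda^{L[G]}$ is the $V_\lambda$ of the extension by a sufficiently long set-sized initial segment. Lemmas 5.1 and 2.2(b) now give the following in $L[G]$.

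> (∗) For all $\eta\in E$ and α < η < λ, there is a generic elementary $j:V_\lambda\to V_\lambda$ with $\alpha<\operatorname{crit}j<\eta$.

Work in $L[G]$ from now on. Membership of an ordinal γ in $E$, that is, being ω-Erdős in $L$, is computed correctly in every $V_\beta$ with $\gamma<\beta=\beth_\beta$. Hence $E$ and its class of limit points are Δ₂-definable.

(1) Suppose η is ω-Erdős. Then it is ω-Erdős in $L$, so $\eta\in E$. The generic club in η contains no inaccessible cardinal, contradicting Lemma 2.1.

(2) Fix $\eta\in E$ and α with $\mu_\eta\le\alpha<\eta$. By (∗) and Replacement, a single $\kappa\in(\alpha,\eta)$ is the critical point of a generic elementary $j:V_\lambda\to V_\lambda$ for a proper class of λ. Restricting these maps shows that for every β > κ there is a generic elementary embedding of $V_\beta$ into some $V_{\beta'}$ with critical point κ. Every cardinal with this property is weakly remarkable, by [18, Lemma 2.4].

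The Σ₂ statement "some member of $E$ is greater than α" is true. It fails in $V_\kappa$, because η is the least such member. So κ is not Σ₂-reflecting.

(3) Suppose $E$ is a proper class. Its limit points form a Δ₂-definable club class. A regular cardinal in this class would be an inaccessible limit point of $E$ in $L$. Hence Ord is not Δ₂-Mahlo.

Let $\mathcal K$ be a proper class of structures of type τ, defined from a parameter $y$. Let $\langle\rho_\xi:\xi\in\mathrm{Ord}\rangle$ enumerate the ranks of its members in increasing order. Choose a limit ordinal α with $\tau,y\in V_\alpha$, and choose $\eta\in E$ above α. By Reflection, choose a limit ordinal λ > η that is closed under $\xi\mapsto\rho_\xi$ and such that $V_\lambda$ computes this enumeration and $\mathcal K$ correctly.

Take $j$ from (∗), with critical point κ, and take $\mathfrak M\in\mathcal K$ of rank $\rho_\kappa$. Since $j$ fixes $V_\alpha$ pointwise, $j(\mathfrak M)$ belongs to $\mathcal K$ and has rank $\rho_{j(\kappa)}>\rho_\kappa$. The restriction of $j$ to $\mathfrak M$ is a generic elementary embedding of $\mathfrak M$ into $j(\mathfrak M)$. This proves gVP. ∎

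By Corollary B, the model of Theorem D(3) has absolutely indecomposable abelian groups of every infinite cardinality, although it satisfies gVP and (∗). So the ω-Erdős hypothesis of Theorem A cannot be replaced by these virtual large cardinal principles, even though together they have the consistency strength of a proper class of ω-Erdős cardinals.
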